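\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{question}[equation]{Question}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\AGL}{\operatorname{AGL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\fix}{\operatorname{fix}}
\newcommand{\mov}{\operatorname{mov}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\Tr}{\operatorname{Tr}}
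\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Rank bounds for non-Galois covers]
{Rank bounds for non-Galois covers by rationally connected varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a congruence between the holomorphic Euler characteristics of the
source and the target of a generically finite map. It extends the sharp bound
for the rank of elementary abelian $p$-subgroups of $\Bir(X)$, where $X$ is
rationally connected, to covers $X\dashrightarrow Y$ that are not Galois.
In particular, if the monodromy group is an affine group of large rank,
then some branch cycle has a very small fixed space.
\end{abstract}

\maketitle

\section{Introduction}
\label{section:intro}

We work over $\C$. The letter $p$ denotes a prime, and $v$ denotes the $p$-adic
valuation with $v(p)=1$.

Finite groups of birational selfmaps of rationally connected varieties,
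and so finite subgroups of Cremona groups, obey strong restrictions
that depend on the dimension alone.

\begin{theorem}[Yu.\,Prokhorov and C.\,Shramov~\cite{PS}, C.\,Birkar~\cite{Birkar}]
\label{theorem:PS}
There are constants $J(n)$ and $L(n)$ with the following properties.
Let $X$ be a rationally connected $n$-fold. Then each finite subgroup of $\Bir(X)$
has a normal abelian subgroup of index at most $J(n)$.
For $p>L(n)$, the finite $p$-subgroups of $\Bir(X)$ are abelian of rank at most $n$.
\end{theorem}

J.\,Xu~\cite{Xu} showed that one can take $L(n)=n+1$, using a fixed point theorem of
O.\,Haution~\cite{Haution-fixed}. The following bound covers all primes.

\begin{theorem}[J.\,Koll\'ar and Z.\,Zhuang~\cite{KZ}]
\label{theorem:KZ}
If $X$ is a rationally connected $n$-fold and $(\Z/p)^r\subset\Bir(X)$, then
$r\le n+\lfloor n/(p-1)\rfloor$.
\end{theorem}

Equality is attained on products of projective lines and Fermat hypersurfaces of
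degree $p$ in $\PP^p$. See~\cite{Haution} and~\cite{Loginov} for later developments.

Both theorems describe those subfields of $\C(X)$ over which $\C(X)$ is finite and
Galois. We would like to drop the word ``Galois''.

\begin{definition}
A \emph{cover} is a dominant rational map $f\colon X\dashrightarrow Y$ between smooth
projective varieties of the same positive dimension. Its \emph{monodromy group} $G$ is
the Galois group of the Galois closure $F$ of $\C(X)/\C(Y)$. This group acts faithfully
and transitively on the set $\Omega$ of $d=\deg f$ \emph{sheets}.
A \emph{branch cycle} is an element of the inertia group of a divisorial valuation
of~$F$. For $\gamma\in G$, we write $\fix(\gamma)$ for the number of sheets fixed by
$\gamma$, and put $\mov(\gamma)=d-\fix(\gamma)$.
\end{definition}

Thus branch cycles come from divisors on all birational models of $Y$.
For curves, there is a non-Galois counterpart of Theorem~\ref{theorem:PS},
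which was conjectured by R.\,Guralnick and J.\,Thompson~\cite{GT}
(see~\cite{NZ} for finer results).

\begin{theorem}[D.\,Frohardt and K.\,Magaard~\cite{FM}]
\label{theorem:FM}
Apart from cyclic and alternating groups, only finitely many simple groups are
composition factors of monodromy groups of covers $\PP^1\to\PP^1$.
\end{theorem}

The hard case there is that of linear groups over small fields, with branch cycles
that fix subspaces of small codimension. The tools are the Riemann--Hurwitz formula
and L.\,Scott's inequality~\cite{Scott}, both of which concern curves.

\begin{question}
\label{question:monodromy}
What can be said about the monodromy of a cover $X\dashrightarrow Y$ if $X$ is a
rationally connected $n$-fold?
\end{question}

We give a partial answer, which concerns precisely the case of large fixed subspaces.
It rests on the following congruence.

\begin{theorem}
\label{theorem:congruence}
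Let $X\dashrightarrow Y$ be a cover of degree $d$ between $n$-folds.
Let $a,e\ge 0$ be integers. Suppose that for every branch cycle $\gamma$ the number
$\mov(\gamma)$ is divisible by $p^a$, and the order of $\gamma$ is not divisible by
$p^{e+1}$. Then
$$
v\bigl(\chi(\OO_X)-d\,\chi(\OO_Y)\bigr)\ge a-ne-\Bigl\lfloor\frac{n}{p-1}\Bigr\rfloor .
$$
\end{theorem}

Let $V=\F_p^r$. The \emph{support} of an element $\gamma\in\AGL(V)$ is the codimension of
the fixed space of the linear part of $\gamma$. Put
$$
N(n,p,s)=n\lceil\log_p(s+2)\rceil+\Bigl\lfloor\frac{n}{p-1}\Bigr\rfloor .
$$

\begin{theorem}
\label{theorem:rank}
Let $X\dashrightarrow Y$ be a cover, where $X$ is a rationally connected $n$-fold.
Suppose that its monodromy group $G$ is embedded into $\AGL(V)$, and that all branch
cycles have support at most $s$.
\begin{itemize}
\item[(i)] If $\Omega\cong V$ as a $G$-set, then
$$r\le s+N(n,p,s).$$
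\item[(ii)] Let $S\subset V$ be a $G$-invariant subset that is the zero set of a
(possibly zero) polynomial of degree at most $\delta$, where $\delta\ge 1$.
If $\Omega$ is isomorphic to $S$, or to $S$ with one $G$-fixed point removed, then
$$r\le s+\delta\bigl(N(n,p,s)+2\bigr).$$
\end{itemize}
\end{theorem}

For $G=V$ one has $s=0$, and assertion~(i) becomes Theorem~\ref{theorem:KZ}.
In particular, both~(i) and Theorem~\ref{theorem:congruence} are attained for all
$n$ and $p$. In general, (i) provides a branch cycle whose linear part has a fixed
space of dimension at most $N(n,p,r)$, which is logarithmic in~$r$.
Assertion~(ii) applies to the linear, symplectic and orthogonal groups over $\F_2$
acting on points, and to $\Sp_r(\F_2)$ acting on quadratic forms of a given type.

The bound on supports can be read off a single model of $Y$.

\begin{corollary}
\label{corollary:multiplicity}
Let $X\dashrightarrow Y$, $G$ and $\Omega$ be as in Theorem~\ref{theorem:rank},
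and let $\Delta\subset Y$ be the reduced branch divisor. Suppose that $\Delta$ has
multiplicity at most $\mu$ at each point, and that the monodromy around each component
of $\Delta$ has support at most $t$. Then the inequalities of
Theorem~\ref{theorem:rank} hold with $s=\mu t$.
\end{corollary}

Here is an application to level structures.

\begin{corollary}
\label{corollary:curves}
Let $\mathcal{C}\to Y$ be a family of stable curves of genus $g\ge 2$ with smooth general
fiber over a smooth projective $n$-fold. Consider the variety of pairs that consist of a
smooth fiber and a point of order $p$ of its Jacobian. If this variety is irreducible and
rationally connected, then $g\le 2n+1$. For odd (or even) theta characteristics in place
of points of order $p$, the same assumption gives $g\le 4n+2$.
\end{corollary}

\begin{remark}
These results fall short of a non-Galois version of Theorem~\ref{theorem:PS}, and they
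are much narrower in scope than that theorem. They do not improve the constant $J(n)$,
and they do not bound $r$ when some branch cycle has a small fixed space.
So Question~\ref{question:monodromy} remains open. Note that Theorem~\ref{theorem:FM}
does not hold verbatim for surfaces: multiplication by $p$ on a general rational
elliptic surface has monodromy group $\F_p^2\rtimes\SL_2(\F_p)$.
\end{remark}

\smallskip
The argument runs as follows. In Section~\ref{section:preliminaries} we pass to a model
of $Y$ on which the direct image of the structure sheaf is a vector bundle with a
logarithmic connection. A formula of H.\,Esnault and E.\,Viehweg~\cite{EV} expresses its
Chern character through the residues. In Section~\ref{section:chi} we apply the finite
Fourier transform to write $\chi(\OO_X)-d\chi(\OO_Y)$ as a linear combination of the
numbers $\mov(\gamma)$, in the spirit of T.\,Kawasaki's Riemann--Roch
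formula~\cite{Kawasaki}. We then estimate the denominators of the coefficients.
The point is that they depend on the orders of the branch cycles and not on~$|G|$.
In Section~\ref{section:rank} we count fixed sheets.
The idea of playing $\chi(\OO_X)=1$ against the denominators of the Todd class is taken
from the Galois case~\cite{Haution-fixed}, \cite{Xu}, \cite{KZ}.

\section{Preliminaries}
\label{section:preliminaries}

Here we collect the standard facts about covers that are needed in
Section~\ref{section:chi}. Fix a cover $X\dashrightarrow Y$ of degree $d$.
Let $m$ be the least common multiple of the orders of its branch cycles, and put
$\zeta=\exp(2\pi\sqrt{-1}/m)$.

Branch cycles and the numbers $\chi(\OO_X)$ and $\chi(\OO_Y)$ do not depend on the choice
of smooth projective models. Let $f\colon\bar X\to Y$ be the normalization of $Y$ in
$\C(X)$. After blowing up $Y$, we may assume that $f$ is \'etale outside a simple normal
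crossing divisor $D=\sum_{i\in I}D_i$. Blowing up the strata of $D$ in the order of
increasing dimension, we may also assume that each intersection
$$D_J=\bigcap_{i\in J}D_i,\qquad J\subset I,$$
is connected or empty. We keep this model until the end of Section~\ref{section:chi}.

Let $\mathcal{J}$ be the set of non-empty $J\subset I$ with $D_J\ne\varnothing$.
For each $J\in\mathcal{J}$, choose a small polydisc $U_J$ around a general point of $D_J$,
with coordinates such that $D\cap U_J=\{\prod_{i\in J}y_i=0\}$, and join it to a base
point. The loops around the divisors $y_i=0$ give commuting elements $\gamma_{J,i}\in G$.
For $k\in\Z^J$, put $\gamma_J^k=\prod_{i\in J}\gamma_{J,i}^{k_i}$.

\begin{lemma}
\label{lemma:branch-cycles}
Each element $\gamma_J^k$ is a branch cycle. In particular, it depends only on the class
of $k$ in $(\Z/m)^J$.
\end{lemma}

\begin{proof}
Adding multiples of $|G|$, we may assume that all $k_i$ are positive.
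Write $k=ck'$, where $k'$ is a primitive vector. The monomial valuation with weights
$k'_i$ along the $D_i$ is divisorial. A small loop around the corresponding divisor
winds $k'_i$ times around $y_i=0$. Hence $\gamma_J^{k'}$ generates an inertia group over
this valuation, and $\gamma_J^k$ is its $c$-th power.
\end{proof}

\begin{lemma}
\label{lemma:bundle}
The sheaf $\EE=f_*\OO_{\bar X}$ is locally free of rank $d$, and
$\chi(\EE)=\chi(\OO_X)$. The exterior derivative defines an integrable connection on
$\EE$ with logarithmic poles along $D$. Let $\Gamma_i$ be its residue along $D_i$.
Then on $D_J$ the residues $\Gamma_i$, $i\in J$, are simultaneously diagonalizable.
Their joint eigenvalues have the form $(b_i/m)_{i\in J}$ with
$b\in\{0,\ldots,m-1\}^J$, and the multiplicity of such an eigenvalue is
$$
\nu_J(b)=\frac{1}{m^{|J|}}\sum_{k\in(\Z/m)^J}\fix(\gamma_J^k)\,\zeta^{-k\cdot b}.
$$
\end{lemma}

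\begin{proof}
The local structure of $f$ is the same at all points of $D_J$ that lie on no other
component of $D$, so it is enough to describe it over $U=U_J$.
Let $W\to U$ be the cover given by $z_i^m=y_i$, $i\in J$, and let $K=(\Z/m)^J$ be its
group. By Lemma~\ref{lemma:branch-cycles}, the group $K$ acts on $\Omega$.
One has $f^{-1}(U)\cong(W\times\Omega)/K$, because both sides are normal, finite over
$U$, and isomorphic over $U\setminus D$.

Therefore $\bar X$ has quotient singularities. They are rational, so
$\chi(\OO_X)=\chi(\OO_{\bar X})=\chi(\EE)$. Furthermore,
$$
\EE|_U=(\OO_W\otimes\C^\Omega)^K=\bigoplus_{b\in\{0,\ldots,m-1\}^J}z^b\,\OO_U\otimes M_b,
$$
where $M_b\subset\C^\Omega$ is the eigenspace for the character of $K$ inverse to that of
$z^b$. The derivative of $z^b$ is $z^b\sum_i(b_i/m)\,dy_i/y_i$, so $\Gamma_i$ acts on the
corresponding summand by $b_i/m$. The formula for $\dim M_b$ follows from the
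orthogonality of characters. The sign of the exponent in it is irrelevant, since
$\fix(\gamma)=\fix(\gamma^{-1})$.
\end{proof}

We will use the following expression for the Chern character.

\begin{theorem}[{H.\,Esnault and E.\,Viehweg~\cite[Appendix~B]{EV}}]
\label{theorem:EV}
Let $\EE$ be a vector bundle on $Y$ with an integrable connection that has logarithmic
poles along $D$ and residues $\Gamma_i$. Then for $j\ge 1$ one has
$$
\ch_j(\EE)=(-1)^j\sum_{|\alpha|=j}\frac{1}{\alpha!}
\Tr\Bigl(\prod_{i\in I}\Gamma_i^{\alpha_i}\Bigr)\prod_{i\in I}D_i^{\alpha_i}
$$
in $H^{2j}(Y,\C)$.
\end{theorem}

Here $\alpha$ runs over multi-indices, and the trace is taken on $D_J$ with
$J=\{i\mid\alpha_i>0\}$. It is constant because $D_J$ is projective and connected.
The terms with $D_J=\varnothing$ are zero.

\section{Euler characteristics of covers}
\label{section:chi}

This section contains the proof of Theorem~\ref{theorem:congruence}.
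For $k\in\Z/m$, define a power series without constant term by
$$
\Phi_k(x)=\frac1m\sum_{b=0}^{m-1}\zeta^{-kb}\bigl(\exp(-bx/m)-1\bigr)\in\Q(\zeta)[[x]].
$$

\begin{lemma}
\label{lemma:ch}
One has
$$
\ch(\EE)-d=-\sum_{J\in\mathcal{J}}\ \sum_{k\in(\Z/m)^J}
\mov(\gamma_J^k)\prod_{i\in J}\Phi_{k_i}(D_i).
$$
\end{lemma}

\begin{proof}
Sum the formulas of Theorem~\ref{theorem:EV} over $j$, and group the terms by the set
$J=\{i\mid\alpha_i>0\}$. By Lemma~\ref{lemma:bundle}, this gives
\begin{align*}
\ch(\EE)-d&=\sum_{J\in\mathcal{J}}\sum_b\nu_J(b)\prod_{i\in J}\bigl(\exp(-b_iD_i/m)-1\bigr)\\
&=\sum_{J\in\mathcal{J}}\sum_k\fix(\gamma_J^k)\prod_{i\in J}\Phi_{k_i}(D_i).
\end{align*}
Summation of $\Phi_k$ over $k\in\Z/m$ kills the terms with $b\ne0$, and the term with
$b=0$ vanishes. So $\sum_k\Phi_k=0$. Since each $J$ is non-empty, we may replace
$\fix(\gamma_J^k)$ by $\fix(\gamma_J^k)-d=-\mov(\gamma_J^k)$.
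\end{proof}

Fix an embedding of $\Q(\zeta)$ into $\bar\Q_p$, and let $R\subset\bar\Q_p$ be the
valuation ring. Choose $\varpi\in R$ with $v(\varpi)=1/(p-1)$. Since
$v((j+1)!)\le j/(p-1)$, the series
$$
A(u)=\frac{1-\exp(-\varpi u)}{\varpi u}=\sum_{j\ge0}\frac{(-\varpi)^j}{(j+1)!}\,u^j
$$
is a unit of $R[[u]]$.

\begin{lemma}
\label{lemma:denominators}
The coefficient of $x^j$ in $\Phi_k(x)$ has valuation at least
$$-j\Bigl(v(m)+\frac1{p-1}\Bigr).$$
\end{lemma}

\begin{proof}
We have to show that $\Phi_k(m\varpi u)\in R[[u]]$. Put $\xi=\zeta^{-k}$.
Up to an additive constant, equal to $-1$ or $0$, this series is
$$
\frac1m\cdot\frac{1-\exp(-m\varpi u)}{1-\xi\exp(-\varpi u)}
=\frac{\varpi u\,A(mu)}{(1-\xi)+\xi\varpi u\,A(u)}.
$$
If $\xi=1$, the right hand side is $A(mu)/A(u)$, which lies in $R[[u]]$.

Suppose that $\xi\ne1$. If $\xi$ has order $p^l$, then $v(1-\xi)=1/(p^{l-1}(p-1))$.
If its order is not a power of $p$, then $v(1-\xi)=0$. In both cases
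$c=\varpi/(1-\xi)$ belongs to $R$, and the right hand side equals
$$\frac{cu\,A(mu)}{1+\xi cu\,A(u)}\in R[[u]].\qedhere$$
\end{proof}

The next estimate is classical (cf.~\cite[\S1.7]{Hirzebruch}).

\begin{lemma}
\label{lemma:Todd}
The Todd class $\td_j$ is a polynomial in the Chern classes whose coefficients have
valuation at least $-j/(p-1)$.
\end{lemma}

\begin{proof}
Write the Chern roots as $\varpi u_1,\ldots,\varpi u_n$. Then the total Todd class is
$\prod A(u_i)^{-1}$. Its homogeneous components are symmetric polynomials over $R$,
and hence polynomials over $R$ in the elementary symmetric functions of the $u_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:congruence}]
By Lemma~\ref{lemma:bundle} and the Hirzebruch--Riemann--Roch theorem,
$$
\chi(\OO_X)-d\,\chi(\OO_Y)=\int_Y\bigl(\ch(\EE)-d\bigr)\td(Y).
$$
Substitute the expression from Lemma~\ref{lemma:ch} and expand. Each resulting term is
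a product of three factors.

The first factor is a number $\mov(\gamma_J^k)$. It is divisible by $p^a$ by
Lemma~\ref{lemma:branch-cycles}. The second one is the intersection number of a monomial
of some degree $j\le n$ in the $D_i$ with a monomial of degree $n-j$ in the Chern classes
of $Y$. It is an integer. The third one is a coefficient from $\Q(\zeta)$.
Since $v(m)\le e$, Lemmas~\ref{lemma:denominators} and~\ref{lemma:Todd} show that its
valuation is at least
$$
-j\Bigl(e+\frac1{p-1}\Bigr)-\frac{n-j}{p-1}\ge-ne-\frac n{p-1}.
$$
Thus the integer $\chi(\OO_X)-d\chi(\OO_Y)$ has valuation at least $a-ne-n/(p-1)$.
Rounding this number up gives the assertion.
\end{proof}

\section{Rank bounds}
\label{section:rank}

We now prove the remaining assertions of Section~\ref{section:intro}.
If $X$ is rationally connected, then so is $Y$, and $\chi(\OO_X)=\chi(\OO_Y)=1$
(see e.\,g.~\cite[Corollary~4.18]{Debarre}). So in this case
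Theorem~\ref{theorem:congruence} reads
\begin{equation}
\label{eq:RC}
a\le ne+\Bigl\lfloor\frac n{p-1}\Bigr\rfloor+v(d-1).
\end{equation}
To apply it, we need to control the orders of affine transformations and the numbers of
their fixed points.

\begin{lemma}
\label{lemma:order}
Let $\gamma\in\AGL(V)$ have support at most $s$, and put $e=\lceil\log_p(s+2)\rceil$.
Then the order of $\gamma$ is not divisible by $p^{e+1}$.
\end{lemma}

\begin{proof}
Let $\gamma'$ be the $p$-part of $\gamma$. It is a power of $\gamma$, so its support is
at most $s$. Consider $\gamma'$ as a unipotent matrix of size $r+1$. The nilpotent matrix
$\gamma'-1$ has rank at most $s+1$, and therefore $(\gamma'-1)^{s+2}=0$.
Since $p^e\ge s+2$, we get $(\gamma')^{p^e}-1=(\gamma'-1)^{p^e}=0$.
\end{proof}

\begin{theorem}[J.\,Ax~\cite{Ax}]
\label{theorem:Ax}
Let $l,\delta\ge1$. The number of zeros in $\F_p^l$ of a polynomial of degree at most
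$\delta$ is divisible by $p^{\lceil l/\delta\rceil-1}$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{theorem:rank}]
We may assume that $r>s$. The fixed locus in $V$ of a branch cycle is either empty or an
affine subspace of dimension at least $r-s$. By Lemma~\ref{lemma:order}, we may use
\eqref{eq:RC} with $e=\lceil\log_p(s+2)\rceil$, and it takes the form
$$a\le N(n,p,s)+v(d-1).$$

In case~(i), both $d=p^r$ and $\fix(\gamma)$ are divisible by $p^{r-s}$ for every branch
cycle $\gamma$. So we may take $a=r-s$. Since $v(d-1)=0$, the assertion follows.

In case~(ii), put $a=\lceil(r-s)/\delta\rceil-1$, so that $r-s\le\delta(a+1)$.
It suffices to show that $a\le N(n,p,s)+1$, and we may assume that $a\ge2$.
Apply Theorem~\ref{theorem:Ax} on $V$ and on the fixed locus of a branch cycle $\gamma$.
We see that $|S|$ and the number of fixed points of $\gamma$ in $S$ are both divisible
by $p^a$. Their difference is $\mov(\gamma)$, whether or not a $G$-fixed point is removed
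from $S$. Finally, $d$ equals $|S|$ or $|S|-1$, so $d-1$ is congruent to $-1$ or $-2$
modulo $p^2$. Hence $v(d-1)\le1$, which gives the required inequality.
\end{proof}

\begin{remark}
In case~(i), suppose that $G$ is a $p$-group of exponent $p^e$. Then the linear part of
each element of $G$ has Jordan blocks of size at most $p^e$, so its fixed space has
dimension at least $r/p^e$. The same argument gives
$$r\le p^e\Bigl(ne+\Bigl\lfloor\frac n{p-1}\Bigr\rfloor\Bigr)$$
with no assumption on the ramification.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{corollary:multiplicity}]
Let $Z$ be the normalization of $Y$ in the Galois closure $F$. By purity, $Z\to Y$ is
\'etale outside $\Delta$. A branch cycle fixes pointwise the center on $Z$ of the
corresponding valuation, so it lies in the stabilizer of a point $z\in Z$.
Let $y\in Y$ be the image of $z$. The stabilizer of $z$ is the image of
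$\pi_1(U\setminus\Delta)$, where $U$ is a small neighborhood of $y$.
We claim that the latter group is generated by at most $\mu$ loops, each of which goes
once around a component of $\Delta$.

By the Weierstrass preparation theorem, we may take $U=U'\times B$, where $U'$ is a
polydisc and $B$ is a disc, so that $\Delta\cap U$ is finite of degree at most $\mu$ over
$U'$ and is disjoint from $U'\times\{b\}$ for some $b\in B$. Let $U''\subset U'$ be the
complement of the discriminant. Over $U''$, the set $U\setminus\Delta$ is a fiber bundle
with the section $U''\times\{b\}$, and its fiber is a disc with at most $\mu$ punctures.
The fundamental group of this bundle surjects onto $\pi_1(U\setminus\Delta)$, and is
generated by loops in the fiber and loops in the section. The loops in the section are
contractible in $U'\times\{b\}$. This proves the claim.

Thus the stabilizer of $z$ is generated by at most $\mu$ elements of support at most $t$.
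Their linear parts have a common fixed space of codimension at most $\mu t$, and
Theorem~\ref{theorem:rank} applies with $s=\mu t$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary:curves}]
We may assume that $g\ge3$. Let $V\cong\F_p^{2g}$ be the $p$-torsion of the Jacobian of a
smooth fiber. The family pulls back to a family of stable curves over any smooth model
that dominates $Y$. By the Picard--Lefschetz formula, the monodromy $T$ on $V$ around any
divisor on such a model satisfies $(T-1)^2=0$, and so do the powers of $T$.
Hence these transformations have order dividing $p$ and fixed spaces of dimension at
least $g$. So we may use~\eqref{eq:RC} with $e=1$.

For points of order $p$, one has $\Omega=V\setminus\{0\}$. We may take $a=g$, and
$v(d-1)=v(p^{2g}-2)\le1$. Therefore
$$g\le n+\Bigl\lfloor\frac n{p-1}\Bigr\rfloor+1\le2n+1.$$

For theta characteristics, take $p=2$. They correspond to the quadratic forms on $V$ that
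refine the Weil pairing (see~\cite{Mumford}). These forms make up an affine space over
$V$, on which $\Sp_{2g}(\F_2)$ acts with its standard linear part. The parity is the Arf
invariant, which is a polynomial of degree $2$ on this affine space.
By Theorem~\ref{theorem:Ax}, we may take $a=\lceil g/2\rceil-1$.
The degree $d=2^{g-1}(2^g\pm1)$ is even, so $v(d-1)=0$. Now~\eqref{eq:RC} gives
$\lceil g/2\rceil-1\le2n$, that is, $g\le4n+2$.
\end{proof}

\end{document}
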